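\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\pa{\partial}
\def\ep{\epsilon}
\def\Spin{\mathrm{Spin}}
\def\SO{\mathrm{SO}}
\def\tor{\mathrm{tor}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Foliations of positive scalar curvature]{Round handles and the existence of foliations of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC (2020) 53C12, 57R30, 53C21, 57R65.}

\begin{abstract}
We prove an existence theorem for foliations whose leaves have positive scalar curvature (PSC). A closed simply connected manifold of dimension at least $13$ has such a foliation of codimension one if and only if its Euler characteristic vanishes and it has a PSC metric. So for these manifolds the known obstructions are the only ones. Every sphere of odd dimension at least $7$ has such a foliation. For arbitrary fundamental groups we give a sufficient condition in terms of bordism.
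\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine which closed simply connected manifolds of high dimension carry a codimension one foliation of positive scalar curvature (PSC). A foliation $F$ is a \emph{PSC foliation} if $TF$ has a metric for which every leaf has positive scalar curvature. All manifolds, foliations and metrics are $C^\infty$.

Work on PSC foliations has concentrated on obstructions. Connes \cite{C} proved that $\widehat A(M)=0$ if the closed oriented manifold $M$ has a spin PSC foliation. Benameur and Heitsch \cite{BH} proved that an enlargeable manifold has no spin PSC foliation with Hausdorff homotopy groupoid. Extensions and quantitative versions are in \cite{Z2,SZ,SW,Ch,CS}. For simply connected manifolds the relevant obstruction is the following one, where $\alpha(M)\in KO_n$ is the index of the Dirac operator.

\begin{theorem}[\cite{Z1}]\label{Zhang}
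If a closed spin manifold $M$ has a PSC foliation, then $\alpha(M)=0$.
\end{theorem}

For PSC metrics, and for foliations with no curvature condition, the obstructions are matched by existence theorems. The first is due to Gromov--Lawson and Stolz, with necessity due to Lichnerowicz and Hitchin. The second is due to Thurston.

\begin{theorem}[\cite{GL,St}]\label{GLS}
A closed simply connected manifold $M$ of dimension at least $5$ has a PSC metric if and only if it is not spin, or it is spin and $\alpha(M)=0$.
\end{theorem}

\begin{theorem}[\cite{Th}]\label{Thurston}
A closed connected manifold $M$ has a codimension one foliation if and only if $\chi(M)=0$.
\end{theorem}

These two results do not combine in any direct way. A PSC metric on $M$ need not induce PSC metrics on hypersurfaces, and Thurston's construction gives no control of the curvature of the leaves. The usual examples of PSC foliations come from fiber bundles and group actions, and we know of no earlier general existence theorem for a prescribed manifold. Our main result is the following.

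\begin{theorem}\label{main}
For a closed simply connected manifold $M$ of dimension $n\geq 13$, the following are equivalent.
\begin{enumerate}
\item $M$ has a PSC foliation of codimension one.
\item $\chi(M)=0$, and $M$ has a PSC metric.
\item $\chi(M)=0$, and either $M$ is not spin, or it is spin and $\alpha(M)=0$.
\end{enumerate}
\end{theorem}

The new implication is $(3)\Rightarrow(1)$. It follows from a criterion which applies to all fundamental groups.

\begin{definition}\label{fibered}
A closed manifold is \emph{PSC fibered} if each of its components is the total space of a fiber bundle over a closed manifold of dimension at least $5$, with fiber a closed PSC manifold and structure group a compact group of isometries of the fiber. The empty manifold is allowed.
\end{definition}

\begin{theorem}\label{general}
Let $M$ be a closed connected oriented $n$-manifold with $\chi(M)=0$ and fundamental group $\pi$. Assume that $n\geq 11$, or that $\pi$ is trivial and $n\geq 7$. Suppose that one of the following holds.
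\begin{itemize}
\item $M$ is spin, and its class in $\Omega_n^{\Spin}(B\pi)$ has a PSC fibered representative.
\item The universal cover of $M$ is not spin, and the class of $M$ in $\Omega_n^{\SO}(B\pi)$ has a PSC fibered representative.
\end{itemize}
Then $M$ has a PSC foliation of codimension one.
\end{theorem}

\begin{corollary}\label{free}
Let $M$ be a closed connected spin manifold of dimension at least $13$ with free or free abelian fundamental group. If $\chi(M)=0$ and $M$ has a PSC metric, then $M$ has a PSC foliation of codimension one.
\end{corollary}

\begin{example}\label{spheres}
Every sphere of odd dimension $n\geq 7$ has a PSC foliation of codimension one. A homotopy sphere $\Sigma$ of such a dimension has one exactly when $\alpha(\Sigma)=0$.
\end{example}

\begin{example}\label{signature}
For $l\geq 3$, the connected sum of two copies of $\C P^{2l}$ and $2l$ copies of $S^3\times S^{4l-3}$ has a PSC foliation of codimension one. Its signature is $2$, so it neither fibers over the circle nor has an open book decomposition.
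\end{example}

\begin{remarks} Concerning Theorem \ref{main}:

$\bullet$ The proof also works for $n=7$ and $n=11$, and for all $n\geq 9$ if $M$ is not spin. See Section \ref{final}.

$\bullet$ Some restriction on the dimension is needed. The leaves of a two dimensional PSC foliation are spheres or projective planes, so by Reeb stability $S^3$ has no such foliation.

$\bullet$ The proof does not use Theorem \ref{Thurston}. The only foliation taken from the literature is Lawson's foliation of $S^5$.
\end{remarks}

The proof has three parts. First, we foliate a cobordism which consists of one round handle, in the sense of Asimov \cite{As}, whose core circle is homologically essential. The leaves spiral in the classical way of Reeb and Lawson. Near the handle they are rotationally symmetric, and shrinking the orbits, an idea of Lawson--Yau \cite{LY} and B\'erard-Bergery \cite{BB}, gives them PSC.

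Second, we cut $M$, apart from one standard piece, into such cobordisms. Asimov's round handles have inessential core circles, so they cannot be used as they stand. The key step, Lemma \ref{three}, trades one of them for three essential ones.

Third, we carry PSC metrics through these cobordisms, starting from the two ends of $M$. This gives two metrics on a middle level, and they must be isotopic for the foliations to be joined. Here we use Frenck's theorem \cite{Fr} that the Gromov--Lawson construction is a bordism invariant. This is the only step in which the bordism class of $M$ matters.

\section{Preliminaries}\label{prelim}

We collect the published results that we use. For a closed manifold $N$, let $\cP(N)$ be the set of isotopy classes of PSC metrics on $N$. The set $\cP(\emptyset)$ is a point. A metric on a manifold with boundary is \emph{cylindrical} if it is a product $dr^2+g_\pa$ near the boundary. If $g_\tau$ is a smooth path of PSC metrics on a closed manifold and $\tau(r)$ varies slowly enough, then $dr^2+g_{\tau(r)}$ has PSC, uniformly in compact families. We call such a cylinder a \emph{neck}.

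Let $g_{\tor}$ be the torpedo metric on $D^c$. It is rotationally symmetric and cylindrical, and it has PSC if $c\geq3$. Chernysh's form of the Gromov--Lawson surgery theorem gives the following.

\begin{theorem}[\cite{Che,EF}]\label{Chernysh}
Let $Z\times D^c\subset N$ be a tubular neighborhood of a closed submanifold, with $c\geq3$, and let $g_Z$ have nonnegative scalar curvature. Every class in $\cP(N)$ contains a metric equal to $g_Z+g_{\tor}$ on $Z\times D^c$. This metric is unique up to isotopy through PSC metrics of the same form.
\end{theorem}

Suppose that an $n$-dimensional handle of index $k\leq n-3$ is attached to $N_0$, with new boundary $N_1$. Replacing $g_{S^{k-1}}+g_{\tor}$ on $S^{k-1}\times D^{n-k}$ by $g_{\tor}+g_{S^{n-k-1}}$ on $D^k\times S^{n-k-1}$ defines a map $\cP(N_0)\to\cP(N_1)$. For $k=0$ it adds a round sphere. A handle decomposition of a cobordism $W$ from $N_0$ to $N_1$ is \emph{admissible} if all its indices are at most $n-3$. Composition then gives
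$$
\cS_W:\cP(N_0)\longrightarrow\cP(N_1).
$$
When $N_0=\emptyset$, we write $\cS(W)\in\cP(N_1)$ for the resulting class.

Let $B$ be $B\Spin\times B\Gamma$ or $B\SO\times B\Gamma$, where $\Gamma$ is finitely presented. A $B$-manifold is a spin, respectively oriented, manifold with a map to $B\Gamma$. If $U_1$ and $U_2$ are $B$-manifolds with the same boundary, write $U_1-U_2$ for the $B$-bordism class of the closed manifold $U_1\cup\overline{U_2}$. It vanishes exactly when $U_1$ and $U_2$ are bordant relative to the boundary. The next result is Frenck's, and builds on work of Walsh \cite{Wl}.

\begin{theorem}[\cite{Fr}]\label{Frenck}
Let $n\geq7$, and let $N$ be a closed $B$-manifold of dimension $n-1$ such that $N\to B$ is $2$-connected.
\begin{enumerate}
\item Every $B$-cobordism from a closed $B$-manifold to $N$ is bordant, relative to the boundary, to one with an admissible handle decomposition.
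\item If $U_1,U_2$ are $B$-cobordisms from $\emptyset$ to $N$ with admissible handle decompositions, and $U_1-U_2=0$, then $\cS(U_1)=\cS(U_2)$.
\end{enumerate}
\end{theorem}

We need generators for the bordism groups. In both parts of the next theorem, the structure group is a compact group of isometries of the standard metric on the fiber.

\begin{theorem}\label{generators}
\begin{enumerate}
\item {\rm(\cite{St,KS})} Every class in the kernel of $\alpha:\Omega^{\Spin}_n\to KO_n$ is represented by the total space of an $\H P^2$-bundle.
\item {\rm(\cite{Fu})} For $n>0$, every class in $\Omega_n^{\SO}$ is represented by a disjoint union of total spaces of $\C P^2$-bundles.
\end{enumerate}
\end{theorem}

A codimension one foliation of a compact manifold is \emph{collared} if it is the product foliation on a collar of the boundary. A leafwise metric on it will always be taken independent of the collar coordinate. Lawson \cite{La} constructed a codimension one foliation of $S^5$. Remove a tube around a closed transversal, spin the leaves along the new boundary, and add a collar. This gives the following.

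\begin{theorem}[\cite{La}]\label{Lawson}
$S^3\times D^2$ has a collared foliation of codimension one.
\end{theorem}

\section{Proof of Theorem \ref{general}: the simply connected case}\label{simply}

We treat the simply connected case first. The lemmas of this section make no assumption on fundamental groups, and they are used again in Section \ref{nonsimply}.

\medskip
\noindent{\bf Symmetric metrics.} Call an $\SO(3)$-manifold \emph{standard} if it is locally isomorphic to $\R^3\times Y$, with the usual action on $\R^3$ and the trivial action on $Y$. Whenever $\SO(3)$ acts on $\R^c$, $D^c$ or $S^{c-1}$, it acts on the last three coordinates. Scalar curvature is denoted by $\kappa$.

\begin{lemma}\label{pinch}
Let $\cR$ be a compact standard $\SO(3)$-manifold, possibly with corners, with a foliation whose leaves are standard invariant submanifolds. Let $g$ be an invariant leafwise metric. There is a smooth family $P_tg$, $0\leq t\leq1$, of invariant leafwise metrics with
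$$
P_1g=g,\qquad \kappa(P_tg)\geq\kappa(g),\qquad \kappa(P_0g)>0 .
$$
The operation $P_t$ is local in the leaves, it commutes with taking the product with an interval, and one operation serves for all metrics in a compact family.
\end{lemma}

\begin{proof}
Off the fixed set, $g$ has the local form $\bar g+\rho^2g_{S^2}$, where $\rho$ is the radius of the orbit. For a small $\ep>0$ put
$$
\psi(\rho)=t\rho+(1-t)\,\ep\tanh(\rho/\ep),\qquad P_tg=\bar g+\psi(\rho)^2g_{S^2}.
$$
If $K_1,K_2,K_3$ are the usual generators of the action, then $2\rho^2=\sum|K_i|^2$ and $\rho^4g_{S^2}=\sum (K_i^\flat)^2$. Also $(\psi^2-\rho^2)/\rho^4$ is a smooth function of $\rho^2$. Hence $P_tg$ is smooth along the fixed set.

With gradient and Laplacian taken for $\bar g$, set
$$
s=|\nabla\rho|^2,\qquad q=\frac{\rho\psi'}{\psi},\qquad G=\frac{2s}{\rho^2}+\frac{4\Delta\rho}{\rho}.
$$
Since $\psi$ is increasing and concave with $\psi(0)=0$, we have $0\leq q\leq1$. The warped product formula gives
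\begin{align*}
\kappa(P_tg)-\kappa(g)&=2(\psi^{-2}-\rho^{-2})+\frac{2s(1-q^2)}{\rho^2}+\frac{4(1-q)\Delta\rho}{\rho}-\frac{4s\psi''}{\psi}\\
&\geq 2(\psi^{-2}-\rho^{-2})+(1-q)G .
\end{align*}
On the orbit space, $\bar g$ and $\rho$ are smooth up to the boundary $\rho=0$, and $s=1$ there. By compactness there are $\rho_0,C>0$, independent of $\ep$, such that $G\geq0$ for $\rho\leq\rho_0$ and $G\geq-C$ everywhere. For $\rho\geq\rho_0\geq2\ep$,
$$
1-q\leq\frac{(1-t)\ep}{\psi},\qquad \psi^{-2}-\rho^{-2}\geq\frac{\rho-\psi}{\rho\,\psi^2}\geq\frac{1-t}{2\psi^2}.
$$
As $\psi\leq\rho$ is bounded, it follows for small $\ep$ that everywhere
$$
\kappa(P_tg)-\kappa(g)\geq\psi^{-2}-\rho^{-2}\geq0 .
$$
For $t=0$ the middle term is $\ep^{-2}(\coth^2x-x^{-2})$, with $x=\rho/\ep$. The function in parentheses has a positive lower bound on $(0,\infty)$. So $\kappa(P_0g)>0$ for small $\ep$. The choice of $\ep$ is uniform in compact families.
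\end{proof}

\begin{lemma}\label{unique}
Let $R$ be a compact standard $\SO(3)$-manifold, and let $g_\pa$ be an invariant PSC metric on $\pa R$. Then $g_\pa$ extends to an invariant cylindrical PSC metric on $R$. Any two such extensions are isotopic through cylindrical PSC extensions of $g_\pa$.
\end{lemma}

\begin{proof}
Let $g$ be any invariant cylindrical extension. Then $P_tg$ is cylindrical, with boundary metric $P_tg_\pa$, which has PSC. Attach the neck $dr^2+P_{\tau(r)}g_\pa$, with $\tau$ running from $t$ to $1$, and absorb it into a collar of $R$. Call the result $\widehat P_tg$. The metric $\widehat P_0g$ proves existence.

If $g$ has PSC, then so does every $\widehat P_tg$. Moreover $\widehat P_1g$ is $g$ with a longer collar, so it is isotopic to $g$. For two PSC extensions $g$ and $g'$, the metrics $\widehat P_0((1-\lambda)g+\lambda g')$, $0\leq\lambda\leq1$, join $\widehat P_0g$ to $\widehat P_0g'$ through PSC metrics.
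\end{proof}

The next lemma identifies the surgery map in the presence of symmetry. Let $R\subset N_0$ be a compact, possibly empty, submanifold of codimension zero with a standard action. Suppose that its interior contains $Z\times D^c$ equivariantly, where $c\geq3$ and $Z=\pa V$ for a compact manifold $V$. Put
$$
W=(N_0\times[0,1])\cup_{Z\times D^c}(V\times D^c).
$$
Let $N_1$ be its outgoing boundary, and let $R_1\subset N_1$ be obtained from $R$ by replacing $Z\times D^c$ with $V\times S^{c-1}$. A handle decomposition of $V$ relative to $Z$ gives an admissible one of $W$.

\begin{lemma}\label{surgery}
Let $h_0$ and $h_1$ be PSC metrics on $N_0$ and $N_1$ which agree outside $R$ and $R_1$, and which are invariant and cylindrical on $R$ and $R_1$. Then $\cS_W[h_0]=[h_1]$.
\end{lemma}

\begin{proof}
Attach the handles one at a time. Each attaching region $S^{k-1}\times D^{n-k}$ lies equivariantly in the current symmetric region. Apply the existence part of Lemma \ref{unique} to the complement of the attaching region in the symmetric region. We obtain an invariant PSC metric which equals $g_{S^{k-1}}+g_{\tor}$ on the attaching region and has the same outer boundary values as before. By the uniqueness part, it is isotopic to the current metric. Surgery turns it into an invariant metric on the next symmetric region. After the last handle, uniqueness identifies the resulting class with $[h_1]$.
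\end{proof}

We can now strengthen the second part of Theorem \ref{Frenck}.

\begin{lemma}\label{match}
Let $N$ be as in Theorem \ref{Frenck}, and let $U_-,U_+$ be $B$-cobordisms from $\emptyset$ to $N$ with admissible handle decompositions. If $U_--U_+$ has a PSC fibered representative $X$, then $\cS(U_-)=\cS(U_+)$.
\end{lemma}

\begin{proof}
We first split $X$ into two halves which induce the same class on their common boundary. It suffices to do this for one bundle $X\to Y$, with fiber $L$ and $b=\dim Y\geq5$.

Over any closed hypersurface of $Y$, a metric on the hypersurface and a connection determine a connection metric on the restricted bundle. By O'Neill's formulas it has PSC once the fibers are scaled down enough. The choices form a convex set, so these metrics determine one isotopy class. Call it the fibered class.

Write $Y=Y_-\cup Y_+$, where $Y_-$ consists of the handles of index at most $2$ in an ordered handle decomposition. Both halves are built from $\emptyset$ by handles $D^k\times D^c$ with $c\geq3$. Over such a handle the bundle is $V\times D^c$, with $V=L\times D^k$. Take the connection to be trivial near the handle. On the levels of the base before and after the handle, take metrics which agree away from it and are invariant and cylindrical near it. Lemma \ref{surgery} then shows that attaching $V\times D^c$ carries the fibered class to the fibered class.

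Thus the parts $X_\pm$ of $X$ over $Y_\pm$ have admissible decompositions, and $\cS(X_-)=\cS(X_+)$. We reverse the $B$-structure on $X_+$, so that both have the same boundary $X_0$ and $X_--X_+=[X]$.

Regard $\overline{X_-}\sqcup U_-$ as a cobordism from $X_0$ to $N$. By Theorem \ref{Frenck}(1), it is bordant to a cobordism $U$ with an admissible decomposition. Doubles bound, so $(X_-\cup U)-U_-=0$. Hence
$$
(X_+\cup U)-U_+=(X_+-X_-)+(U_--U_+)=0 .
$$
By Theorem \ref{Frenck}(2),
$$
\cS(U_-)=\cS_U\cS(X_-)=\cS_U\cS(X_+)=\cS(U_+).\qedhere
$$
\end{proof}

\noindent{\bf Round handles.} A \emph{round handle} of index $j$ is $S^1\times D^j\times D^c$, with $j+c=n-1$, attached along $S^1\times S^{j-1}\times D^c$. Cutting the circle into two arcs splits it into ordinary handles of indices $j$ and $j+1$. This decomposition is admissible if $j\leq n-4$, that is, if $c\geq3$. A \emph{round cobordism} $W$ is a product $N_0\times[0,1]$ with one round handle attached. We call it \emph{essential} if the core circle $S^1\times0\times0$ is nonzero in $H_1(W;\R)$.

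\begin{lemma}\label{foliate}
Let $W$ be an essential round cobordism from $N_0$ to $N_1$, of index $j\leq n-4$. Let $h_0$ and $h_1$ be PSC metrics with $\cS_W[h_0]=[h_1]$. Then $W$ has a collared PSC foliation with boundary metrics $h_0$ and $h_1$.
\end{lemma}

\begin{proof}
An isotopy of PSC metrics is a PSC metric on a product foliation. So it is enough to realize the two isotopy classes. By Theorem \ref{Chernysh}, we may assume that $h_0$ is invariant and cylindrical on a tube $R=S^1\times S^{j-1}\times D^c$ about the attaching manifold. Let $O=N_0\setminus\Int R$ and $I=[-1,1]$. Then $W=(O\times I)\cup\cR$, where
$$
\cR=S^1\times\big\{(x,y)\in\R^j\times\R^c:\ -1\leq|y|^2-|x|^2\leq1,\ \ |x||y|\leq1\big\}.
$$
The side $|x||y|=1$ of $\cR$ is identified with $\pa O\times I$. The function $|y|^2-|x|^2$ on $\cR$ and the projection $O\times I\to I$ form a smooth function $f:W\to I$. Its critical set is the core circle, on which $f=0$.

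Let $\theta$ be the coordinate on $S^1$. Since $W$ is essential and $\cR$ retracts to its core, there is a closed $1$-form on $O$ which equals $d\theta$ near $\pa O$. Pull it back to $O\times I$, and extend it by $d\theta$ on $\cR$ to a closed form $\beta$ on $W$. Choose $u\in C_c^\infty(-1,1)$ with $u(0)\neq0$, and set
$$
\omega=df-u(f)\,\beta .
$$
Then $\omega\wedge d\omega=0$. On $O\times I$ the form $\omega$ is nonzero in the $I$ direction. On $\cR$ we have $\omega(\pa_\theta)=-u(f)$, and $df\neq0$ wherever $u(f)=0$. So $\omega$ defines a collared foliation. The group $\SO(3)$ acts on $\cR$ through $y$, and the leaves in $\cR$ are standard invariant submanifolds.

The leaves in $O\times I$ project to $O$ by local diffeomorphisms. Give them the pullback of $h_0$, which has PSC. Extend this to an invariant leafwise metric $g$ on $\cR$, which is the pullback of the cylindrical metric $dr^2+g_\pa$ near the side and equals $h_0$ on $R$. Replace $g$ by the PSC metric $P_0g$ of Lemma \ref{pinch}.

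To join the two parts, insert $\pa O\times[0,T]\times I$ between them. Foliate it by $df-u(f)d\theta=0$, and give its leaves the pullback of a neck from $P_0g_\pa$ to $g_\pa$. This does not change the diffeomorphism type of $W$, and now every leaf has PSC. By Lemma \ref{unique}, the incoming boundary metric is isotopic to $h_0$. By Lemma \ref{surgery}, with $V=S^1\times D^j$, the outgoing one represents $\cS_W[h_0]$.
\end{proof}

Call a handle of index $j$ \emph{trivial} if its attaching sphere bounds an embedded $j$-disc and has the framing given by that disc. Call it \emph{small} if it is trivial, or if $j=2$ and its attaching circle bounds an embedded disc, with any framing.

\begin{lemma}\label{three}
Let $N$ be a closed connected oriented $(n-1)$-manifold, and let $2\leq j\leq n-4$. Let $W$ be obtained from $N\times[0,1]$ by attaching a small $j$-handle, and a $(j+1)$-handle whose attaching region misses the disc and the attaching region of the first. Suppose that some loop in $N$ is nonzero in $H_1(W;\R)$. Then $W$ is a composite of three essential round cobordisms, of indices $1$, $j$ and $2$.
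\end{lemma}

\begin{proof}
We first write $W$ as a single round cobordism. This is Asimov's fundamental lemma \cite{As}, and we recall the construction because we need its form. Let $\Sigma\cong S^j$ be the attaching sphere of the $(j+1)$-handle, and let $c=n-1-j\geq3$. Choose a chart $\R^j\times\R^2\times\R^{c-2}$, disjoint from $\Sigma$, in which the small handle is attached along $S^{j-1}\times\{w\}\times0$ for some $w\in S^1$. Put $A_0=S^{j-1}\times S^1\times0$. Frame $A_0$ so that its framing, together with the $S^1$ direction, is the framing of the small handle. For $j=2$ this uses that $\pi_1\SO(c)\to\pi_1\SO(c+1)$ is onto.

Let $A\cong S^1\times S^{j-1}$ be a framed connected sum $A_0\#\Sigma$, formed along an arc which leaves $A_0$ in a direction of $\R^{c-2}$. A round handle attached along $A$ consists of the given $j$-handle and a $(j+1)$-handle. The latter is attached along $\Sigma_0\#\Sigma$, where $\Sigma_0$ is $A_0$ surgered along the $j$-handle. The sphere $\Sigma_0$ bounds a ball which misses $\Sigma$. Indeed, take the part of $S^{j-1}\times D^2\times0$ outside the attaching region, and close it up by a copy of $D^j\times[0,1]$ in the boundary of the $j$-handle. Thus $\Sigma_0\#\Sigma$ is isotopic to $\Sigma$. By changing the framing on the summand $\Sigma$, we obtain the prescribed framing. So $W$ is $N\times[0,1]$ with a round handle $H_A$ attached along $A$.

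Since $A_0$ bounds $D^j\times S^1\times0$, a segment $[0,1]\times S^{j-1}$ of $A$ can be shrunk to an arbitrarily thin tube about an arc $\gamma$. This is the reason for requiring the $j$-handle to be small.

Next, choose a tube $S^1\times D^{n-2}\subset N$, disjoint from $A$ and $\gamma$, about a loop which is nonzero in $H_1(W;\R)$. In $D^{n-2}\times[0,1]$ introduce a cancelling pair of handles of indices $1$ and $2$, and multiply by $S^1$. This writes the product $N\times[0,1]$ as a composite of two round cobordisms, with round handles $H_1$ and $H_2$ of indices $1$ and $2$. The level between them is
$$
N'=\big(N\setminus\Int(S^1\times D^{n-2})\big)\cup\ S^1\times\big(D^{n-2}\#(C\times S^{n-3})\big),
$$
where $C$ is a circle, and $H_2$ is attached along $\Theta=S^1\times C$. Let $b\in H^1(N';\Z)$ be dual to the hypersurface $S^1\times S^{n-3}$. It vanishes outside the tube, and $b(C)=\pm1$.

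The belt $K=S^1\times S^{n-4}$ of $H_2$ has codimension two in the top level $N$. We have $N\setminus K\cong N'\setminus\Theta$, and a meridian of $K$ is a parallel copy of $C$. Push a finger of $\gamma$ once across $K$, that is, replace $\gamma$ by its band sum with a meridian. The track of this isotopy has dimension $2$, and $2+j<n-1$, so it can be kept away from the rest of $A$. Carry the thin tube along with the arc. This gives a framed isotopy in $N$ from $A$ to a submanifold $A'\subset N\setminus K$. The class $b$ is $\pm1$ on the circle factor of $A'$. It vanishes on the factor $S^{j-1}$, which bounds a small disc missing $K$.

As $A'$ misses the belt of $H_2$, we may attach the round handles in the order $H_1$, $H_{A'}$, $H_2$. The cores of $H_1$ and $H_2$ are homotopic in $W$ to the chosen loop, so the first and third cobordisms are essential. The class $b$ extends over $H_{A'}$ and is nonzero on its core, so the second is essential too.
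\end{proof}

\noindent{\bf Proof of Theorem \ref{general}: the simply connected case.} Here $n\geq7$.

\smallskip
\emph{Step 1. The two ends.} Embed $S^3\times D^2$ in the interior of $D^5$ in the standard way, and let $\Upsilon$ be the closure of its complement. Then $\pi_1\Upsilon\cong\Z$, generated by a meridian. Put
$$
E=S^3\times D^2\times S^{n-5}\ \subset\ \pa(D^5\times D^{n-4})=S^n .
$$
Write $M=M\#S^n$, with the sum taken away from $E$, and set
$$
W=M\setminus\Int E,\qquad N_+=\pa W=S^3\times S^1\times S^{n-5}.
$$
Since $S^n\setminus\Int E=(\Upsilon\times S^{n-5})\cup(S^4\times D^{n-4})$, the inclusion of $N_+$ induces an isomorphism $\pi_1N_+\cong\pi_1W\cong\Z$. Also $\chi(W)=\chi(M)=0$.

Multiply the foliation of Theorem \ref{Lawson}, with any leafwise metric, by a sufficiently small round $S^{n-5}$. This gives a collared PSC foliation of $E$. Its boundary metric $h_+$ is invariant under rotations of $S^{n-5}$.

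Let $W_0=S^1\times D^{n-1}$ be a tube in the interior of $W$ about a generator of $\pi_1W$. It is an essential round cobordism of index $0$ from $\emptyset$ to $N_-=\pa W_0$.

\smallskip
\emph{Step 2. Cutting into essential round cobordisms.} Let $W'=W\setminus\Int W_0$. Both $N_-$ and $N_+$ include into $W'$ by isomorphisms of fundamental groups. So $W'$ has an ordered handle decomposition on $N_-$ with indices between $2$ and $n-2$; see \cite{Wa}. Let $W_-$ consist of the handles of indices $2$ and $3$. Let $W_+$ be the rest, read as a cobordism starting at $N_+$. The indices of $W_+$, counted from $N_+$, lie between $2$ and $n-4$. On both sides the $2$-handles are attached along null-homotopic circles, so they are small. All levels have the fundamental group of $W$.

We want a trivial partner for each handle, on the same side. The partner of a handle of index $k\geq3$ is to have index $k-1$, and the partner of a $2$-handle is to have index $3$. Let $d_\pm(x)$ be the sum of the monomials $x^i$ over the indices $i$ of the partners required in $W_\pm$. The polynomial
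$$
e(x)=d_-(x)-x^{n-1}d_+(1/x)
$$
has all its terms in degrees $2,\dots,n-3$. The indices of a handle and of its partner have opposite parity, so
$$
e(-1)=-\chi(W',N_-)=\chi(W_0)-\chi(W)=0 .
$$
Hence $e=(1+x)(s_+-s_-)$, where $s_\pm$ have nonnegative integer coefficients and terms in degrees $2,\dots,n-4$. Define integers $t_i\geq0$ by
$$
\sum_{i=2}^{n-3}t_ix^i=d_-(x)+(1+x)s_-(x)=x^{n-1}d_+(1/x)+(1+x)s_+(x).
$$

For each $i$, introduce $t_i$ cancelling pairs of indices $(i,i+1)$ at the level between $W_-$ and $W_+$. Put them in disjoint balls which miss the attaching and belt regions of all the other handles. Add the lower handle of each pair to $W_-$ and the upper one to $W_+$, and let $N$ be the new common boundary. Seen from $N_-$, the lower handle is a trivial $i$-handle. Seen from $N_+$, the upper one is a trivial $(n-1-i)$-handle. On each side the new handles may be attached at any time, independently of all the others.

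By the two formulas for $\sum t_ix^i$, the new handles on each side provide the required partners, and the remaining ones fall into pairs of adjacent indices. Thus $W_-$ and $W_+$ are composites of cobordisms to which Lemma \ref{three} applies. The loop required there is a generator of $\pi_1W$. We conclude that $W_0\cup W_-$, starting from $\emptyset$, and $W_+$, starting from $N_+$, are composites of essential round cobordisms of indices at most $n-4$. Both end at $N$.

\smallskip
\emph{Step 3. Matching the metrics.} Let $E'=S^3\times S^1\times D^{n-4}$, which has boundary $N_+$. Set
$$
U_-=W_0\cup W_-,\qquad U_+=E'\cup W_+ .
$$
Split each round handle into two ordinary handles, and decompose $E'$ using a handle decomposition of $S^3\times S^1$. This gives admissible decompositions of $U_\pm$. Lemma \ref{surgery}, with $N_0=\emptyset$ and $V=S^3\times S^1$, shows that $\cS(E')=[h_+]$.

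Take $B=B\Spin\times S^1$ if $M$ is spin, and $B=B\SO\times S^1$ otherwise. We have
$$
U_-\cup U_+=W\cup E'=M\,\#\,\pa(\Upsilon\times D^{n-4}).
$$
The manifold $\Upsilon\times D^{n-4}$ is spin, and has a map to $S^1$ which is an isomorphism on fundamental groups. This gives $W\cup E'$ a $B$-structure for which it is bordant to $M$, with the constant map to $S^1$. By hypothesis, then, $U_--U_+$ has a PSC fibered representative.

The map $W\to B$ is $2$-connected. In the non-spin case this holds because $w_2$ is nonzero on some $2$-sphere in $M$, which we may choose in $W$. The inclusion $N\to W$ is also $2$-connected, because the duals of admissible handles have index at least $3$. So Lemma \ref{match} applies, and gives
$$
\cS(W_0\cup W_-)=\cS(U_+)=\cS_{W_+}[h_+]\quad\text{in }\cP(N).
$$

\smallskip
\emph{Step 4. The foliation.} Choose a PSC metric $h$ in this common class. Apply Lemma \ref{foliate} to each round cobordism in turn. We obtain a collared PSC foliation of $W_0\cup W_-$ with boundary metric $h$, and one of $W_+$ with boundary metrics $h_+$ and $h$. Together with the foliation of $E$, they form a PSC foliation of
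$$
M=(W_0\cup W_-)\cup W_+\cup E .
$$
\qed

\section{Proof of Theorem \ref{general}: the general case}\label{nonsimply}

Now let $\pi$ be arbitrary and $n\geq11$. Step 2 above needs the fundamental group of $W$ to be carried by each of the two ends. We arrange this by multiplying the ends by a submanifold which carries $\pi$.

There is a closed connected $4$-manifold $Q\subset M$, with trivial normal bundle, such that $\pi_1Q\to\pi$ is an isomorphism. To see this, build an oriented $5$-dimensional handlebody $H$, with handles of index at most $2$, from a finite presentation of $\pi$. Choose a map $H\to M$ inducing the identity of $\pi$. Since $\pi_1\SO(3)\to\pi_1\SO$ is onto, we can frame the $2$-handles so that $TH$ is stably isomorphic to the pullback of $TM$. As $n\geq11$, we may take the map to be an embedding. Its normal bundle is stably trivial, of rank at least $3$, over a space with the homotopy type of a $2$-complex. So it is trivial. Take $Q=\pa H$.

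Put $m=n-4\geq7$, and let $Q\times D^m$ be a tubular neighborhood of $Q$. Identify $D^m$ with the complement of a small open ball in $S^m=\pa(D^5\times D^{m-4})$, the ball being disjoint from $S^3\times D^2\times S^{m-5}$. Define
$$
E=Q\times S^3\times D^2\times S^{m-5},\qquad E'=Q\times S^3\times S^1\times D^{m-4},\qquad W=M\setminus\Int E .
$$
Van Kampen's theorem gives $\pi_1W\cong\pi\times\Z$, and the inclusion of $N_+=\pa W$ induces an isomorphism. Again $\chi(W)=\chi(M)=0$. As before, Theorem \ref{Lawson} and a small round $S^{m-5}$ give a collared PSC foliation of $E$, with an invariant boundary metric $h_+$. Lemma \ref{surgery} gives $\cS(E')=[h_+]$.

Let $W_0=S^1\times Q\times D^{m-1}$ be a tube in the interior of $W$ about the product of a meridian with $Q$. Then $\chi(W_0)=0$, and $N_-=\pa W_0$ also carries $\pi_1W$. A handle decomposition of $Q$, multiplied by $S^1\times D^{m-1}$, writes $W_0$ as a composite of essential round cobordisms of indices at most $4$. Step 2 now applies without change. The loop needed in Lemma \ref{three} is a generator of the factor $\Z$.

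In Step 3, take $B=B\Spin\times B\pi\times S^1$ or $B=B\SO\times B\pi\times S^1$, according to the two cases of the theorem. The map $W\to B$ is $2$-connected. In the second case this holds because $w_2$ is nonzero on some $2$-sphere, which can be moved off $Q\times D^m$.

The closed manifold $W\cup E'$ is the fiber connected sum, along $Q$, of $M$ and $Q\times\pa(\Upsilon\times D^{m-4})$. The trace of this sum is a $B$-bordism from $W\cup E'$ to their disjoint union. The second manifold bounds $Q\times\Upsilon\times D^{m-4}$. So $W\cup E'$ is $B$-bordant to $M$, with its classifying map to $B\pi$ and the constant map to $S^1$. Lemma \ref{match} applies as before, and Step 4 completes the proof. \qed

\section{Final notes}\label{final}

\noindent{\bf Proof of Theorem \ref{main}.} Conditions (2) and (3) are equivalent by Theorem \ref{GLS}. If (1) holds, then $M$ has a line field, so $\chi(M)=0$, and Theorem \ref{Zhang} gives the rest of (3).

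Suppose that (3) holds. By Theorem \ref{generators}, $M$ is spin bordant to an $\H P^2$-bundle if it is spin, and is oriented bordant to a union of $\C P^2$-bundles if it is not. The bases have dimension $n-8$ or $n-4$, which is at least $5$. Theorem \ref{general} gives (1). \qed

\medskip
In the non-spin case this argument only needs $n\geq9$. It also covers $n=7$ and $n=11$, since $\Omega_7^{\Spin}$, $\Omega_7^{\SO}$ and $\Omega_{11}^{\Spin}$ are zero.

\medskip
\noindent{\bf Proof of Corollary \ref{free}.} Here $B\pi$ is a torus or a wedge of circles. The class of $M$ in $\Omega_n^{\Spin}(B\pi)$ is a sum of classes $[T_I\times X_I]$. The $T_I$ run over the coordinate subtori of $B\pi$, including a point, and the $X_I$ are closed spin manifolds mapped to a point. The group $KO_n(B\pi)$ has the corresponding splitting. For these groups the assembly map is injective, so a PSC metric on $M$ forces $\alpha(X_I)=0$ for all $I$; see \cite{RS}.

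By Theorem \ref{generators}, each $T_I\times X_I$ is bordant over $B\pi$ to an $\H P^2$-bundle, possibly empty, with base of dimension $n-8\geq5$. Theorem \ref{general} applies. \qed

\medskip
\noindent{\bf Details of the examples.} A homotopy sphere with $\alpha=0$ is a spin boundary, by \cite{ABP}. So Example \ref{spheres} follows from Theorem \ref{general}, with the empty representative, and Theorem \ref{Zhang}.

The manifold of Example \ref{signature} is simply connected and not spin, and its dimension is $4l\geq12$. Its Euler characteristic is $2(2l+1)-2-4l=0$. So the non-spin case above applies.

\medskip
\noindent{\bf What is not proved.} We have not treated dimensions $5$, $6$ and $8$, or spin manifolds of dimensions $9$, $10$ and $12$, except for those covered by Theorem \ref{general}. We do not know whether every closed PSC manifold of high dimension with $\chi=0$ has a PSC foliation of codimension one, regardless of its fundamental group. The existence problem in higher codimension is also not addressed here.

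\end{document}
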